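\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathbb A}
\newcommand{\C}{\mathbb C}
\renewcommand{\P}{\mathbb P}

\begin{document}
\title{A short construction of smooth Calabi-Yau varieties\\ with large index and Betti numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Singh proved that the doubly exponential indices and Betti numbers which Esser, Totaro, and Wang conjectured to be extremal are attained by smooth Calabi-Yau varieties in every dimension.
His proof triangulates a family of lattice simplices.
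We give a short proof in which the triangulations are replaced by one local computation with a blow-up in codimension two.
The same argument gives smooth examples with the conjecturally largest Euler characteristic in every odd dimension, a case that Singh left open.
\end{abstract}

\section{Introduction}
\label{section/intro}

All varieties in this paper are complex.
A smooth projective variety $X$ is \emph{Calabi-Yau} if $mK_X \sim 0$ for some positive integer $m$, and the least such $m$ is its \emph{index}.
No condition is placed on the fundamental group or on the groups $H^i(X, \mathcal O_X)$.

Write $s_0, s_1, s_2, s_3, \ldots = 2, 3, 7, 43, \ldots$ for Sylvester's sequence.
Our purpose is to give a short proof of the two main theorems of Singh's paper \cite{singh}.

\begin{theorem}[Singh]
\label{intro/index}
For each $n \geq 1$, some smooth projective Calabi-Yau $n$-fold $V^{(n)}$ has index $(s_{n-1} - 1)(2s_{n-1} - 3)$.
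\end{theorem}

\begin{theorem}[Singh]
\label{intro/betti}
For each $n \geq 1$, some smooth projective $n$-fold $W^{(n)}$ with trivial canonical bundle satisfies
\[
    \sum_i b_i(W^{(n)}) = 2(s_0 - 1) \cdots (s_n - 1)
\]
and
\[
    \chi(W^{(n)}) =
    \begin{cases}
        2(s_0 - 1) \cdots (s_n - 1) & n \text{ even},\\
        -(s_0 - 1) \cdots (s_{n-1} - 1)(2s_n - 6) & n \text{ odd}.
    \end{cases}
\]
\end{theorem}

\begin{center}
\begin{tabular}{c|c|c|c}
    $n$ & $\mathrm{index}(V^{(n)})$ & $\sum_i b_i(W^{(n)})$ & $\chi(W^{(n)})$\\
    \hline
    1 & 1 & 4 & 0\\
    2 & 6 & 24 & 24\\
    3 & 66 & 1008 & $-960$\\
    4 & 3486 & 1820448 & 1820448
\end{tabular}
\end{center}

These numbers come from the work of Esser, Totaro, and Wang \cite{etw}.
They realized the indices by terminal varieties and the Betti numbers by the orbifold cohomology of weighted projective hypersurfaces.
They conjectured that these indices and Betti sums are the largest possible, and that the Euler characteristic is the smallest possible in odd dimensions.
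For the index of threefolds this is a theorem of Machida and Oguiso \cite[Corollary 5]{mo}.
Proofs that the index is bounded in every dimension have recently been announced; see \cite{hls} and the preprints of OpenAI cited there.

The mirror hypersurfaces in \cite{etw} have the conjecturally largest orbifold Euler characteristic in odd dimensions.
The end of \cite{singh} leaves the smooth counterpart of that example open.
Our method supplies it in a few more lines.

\begin{theorem}
\label{intro/mirror}
For each odd $n \geq 1$, some smooth projective $n$-fold $\widehat W^{(n)}$ with trivial canonical bundle has the same sum of Betti numbers as $W^{(n)}$ and has Euler characteristic
\[
    (s_0 - 1) \cdots (s_{n-1} - 1)(2s_n - 6).
\]
\end{theorem}

The difficulty in all three statements is smoothness.
Singh obtains it from a crepant resolution of a weighted projective space, given by a regular, unimodular, star-shaped triangulation of a simplex.
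To find one, he reduces to a second simplex, identifies that simplex with its polar dual, and sorts the lattice points of the dual into columns.
He then applies the pulling refinements of Haase, Paffenholz, Piechnik, and Santos \cite{hpps}, with separate arguments for regularity, unimodularity, and star-shapedness.
More recently, Caicedo, Castillo, Juhnke, and Poullot \cite{ccjp} found flag, regular, unimodular triangulations of closely related simplices, using chimney polytopes and one-point extensions.

Our strategy is to keep track of anticanonical sections instead.
Let $\theta = \partial_{x_0} \wedge \dots \wedge \partial_{x_{n-1}}$.
We show that $\A^n$ has a smooth toric compactification $T^{(n)}$ whose anticanonical bundle is generated by
\[
    \theta, \quad x_0^{s_0}\theta, \quad \dots, \quad x_{n-1}^{s_{n-1}}\theta.
\]
On a suitable $T^{(n)}$-bundle over $\P^1$, the sections required in dimension $n + 1$ are regular, and their base scheme is a divisor in a single fibre.
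Blowing up its components one at a time gives $T^{(n+1)}$.
Smoothness and projectivity are preserved at each step.
The variety $W^{(n)}$ is then a hypersurface in a second $T^{(n)}$-bundle, and $V^{(n+1)}$ is a free quotient of its product with an elliptic curve.

The proof of Theorem~\ref{intro/index} uses only Bertini's theorem, adjunction, and textbook facts about blow-ups and smooth toric varieties.
To read off the Betti numbers of the smooth varieties we construct, we use the same two results as Singh: the orbifold computation of \cite{etw} and Yasuda's comparison theorem \cite{yasuda}.

Several ideas are borrowed.
The equations, the group action, and the quotient construction are those of \cite{etw}.
From \cite{singh} we keep the plan of treating an auxiliary ambient space by induction on dimension, and the final use of Bertini's theorem followed by a rescaling of coordinates.
In the language of fans, our blow-ups insert Singh's columns of lattice points, and our second bundle is his double cone.
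Blowing up the components of an anticanonical base locus in succession is a familiar device for threefolds; see \cite{chnp} and \cite[\S 5]{lee}.
Fibrations of weighted Calabi-Yau hypersurfaces with constant modulus are studied in \cite{hs}.
Our contribution is the inductive statement about anticanonical sections, which makes the combinatorics unnecessary.

The remaining sections are arranged as follows:
\begin{itemize}
    \item Section~\ref{section/background} fixes notation.
    \item Section~\ref{section/blowup} contains the blow-up computation.
    \item Section~\ref{section/bundles} constructs the bundles and the varieties $T^{(n)}$.
    \item Section~\ref{section/hypersurfaces} finds the hypersurfaces and proves the three theorems.
\end{itemize}

\section{Notation and background}
\label{section/background}

\subsection{Sylvester's sequence}

The sequence is given by $s_0 = 2$ and $s_n = s_0 \cdots s_{n-1} + 1$, so its terms are pairwise coprime.
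Whenever $n \geq 0$ is fixed, we put
\[
    d = s_n - 1 = s_0 \cdots s_{n-1},
\]
and the index $i$ runs over $0, \dots, n - 1$.
Summing the identities $\frac{1}{s_i} = \frac{1}{s_i - 1} - \frac{1}{s_{i+1} - 1}$ gives
\begin{equation}
\label{eq/sylvester}
    \sum_{i} \frac{d}{s_i} = d - 1.
\end{equation}

\subsection{Toric compactifications}

\begin{definition}
A \emph{toric compactification} of $\A^r$ is a smooth projective variety $P$ containing $\A^r$ as a dense open subset, such that the coordinatewise action of $(\C^\times)^r$ extends to $P$.
\end{definition}

The word \emph{invariant} refers to this torus action.
We need two standard facts about a smooth projective toric variety \cite[Chapters 3 and 6]{cls}.
First, its irreducible invariant closed subvarieties are smooth, since they are coordinate subspaces in the standard affine charts.
Second, it embeds equivariantly in a projective space on which the torus acts diagonally.

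A section of the anticanonical bundle of $\A^r$ is a rational section of $\omega_P^{-1}$ for every toric compactification $P$, so we may ask on which $P$ it is regular.
For regular sections $\sigma_1, \dots, \sigma_l$ of line bundles, we write $(\sigma_1, \dots, \sigma_l)$ for the ideal sheaf generated by their expressions in local frames.
This is their \emph{base ideal}, and the subscheme it defines is their \emph{base scheme}.

\section{Removing a base locus}
\label{section/blowup}

A smooth blow-up in codimension two subtracts exactly one copy of the exceptional divisor from the anticanonical class.
This matches what is removed from a base scheme that lies on a smooth hypersurface.

\begin{lemma}
\label{blowup/main}
Let $P$ be a toric compactification of $\A^r$, and let $S \subseteq P$ be a smooth invariant divisor, possibly disconnected.
Suppose that the base scheme of $\sigma_1, \dots, \sigma_l \in H^0(P, \omega_P^{-1})$ is an effective invariant divisor $B$ on $S$, disjoint from $\A^r$.
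Then there is a toric compactification of $\A^r$ on which the $\sigma_j$ are regular anticanonical sections with no common zero.
\end{lemma}

\begin{proof}
We induct on the sum of the coefficients of $B$.
If $B = 0$, take $P$ itself.
Otherwise, let $Z$ be a prime component of $B$.
It is invariant, hence smooth, and it has codimension two in $P$.
So the blow-up $\pi \colon \widetilde P \to P$ along $Z$ is again a toric compactification of $\A^r$.
The strict transform $\widetilde S$ maps isomorphically to $S$, because $Z$ is a Cartier divisor on $S$.

Near a point of $Z$, choose local coordinates $u, z, \dots$ with $S = \{u = 0\}$ and $Z = \{u = z = 0\}$.
The base ideal is $(u, zg)$, where $g|_S$ is an equation of $B - Z$.
If $D$ is the exceptional divisor, then $\omega_{\widetilde P}^{-1} = \pi^*\omega_P^{-1}(-D)$.
Viewing the $\sigma_j$ as anticanonical sections on $\widetilde P$ therefore amounts to pulling back their local expressions and dividing by an equation of $D$.
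On the two charts of the blow-up, the resulting functions generate
\begin{align*}
    z^{-1}(zu', zg) &= (u', g) && \text{where } u = zu',\\
    u^{-1}(u, uz'g) &= (1) && \text{where } z = uz'.
\end{align*}
The divisor $\widetilde S$ is $\{u' = 0\}$ in the first chart and misses the second.
Thus the $\sigma_j$ are regular on $\widetilde P$, and their base scheme is the divisor $B - Z$ on $\widetilde S \cong S$.
The inductive hypothesis applies.
\end{proof}

\section{Bundles}
\label{section/bundles}

This section proves the following statement.

\begin{proposition}
\label{bundles/main}
For every $n \geq 0$, there is a toric compactification $T^{(n)}$ of $\A^n$ on which the anticanonical sections
\[
    \theta_x = \partial_{x_0} \wedge \dots \wedge \partial_{x_{n-1}}, \qquad x_0^{s_0}\theta_x, \quad \dots, \quad x_{n-1}^{s_{n-1}}\theta_x
\]
are regular and have no common zero.
\end{proposition}

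For $n = 0$ we take a point, with $\theta_x = 1$.
Now fix $n$ and suppose that $T = T^{(n)}$ has been constructed.

\subsection{Three bundles over $\P^1$}

Let $k \in \{0, 1, 2\}$.
Take two copies of $T \times \A^1$, with coordinates $(x, t)$ and $(y, u)$ on their open subsets $\A^n \times \A^1$.
Glue them over $t \neq 0$ and $u \neq 0$ by
\begin{equation}
\label{eq/gluing}
    t = u^{-1}, \qquad x_i = u^{-kd/s_i}y_i.
\end{equation}
This makes sense on all of $T \times \C^\times$ because the torus acts on $T$.
The result is a $T$-bundle $P_k \to \P^1$.
We call the two copies its \emph{first} and \emph{second charts}.

The variety $P_k$ is a toric compactification of the affine space $\A^{n+1}$ with coordinates $(x, t)$.
Indeed, it is smooth, and the torus action extends because \eqref{eq/gluing} is monomial.
An equivariant projective embedding of $T$ realizes $P_k$ as a closed subvariety of the projectivization of a sum of line bundles on $\P^1$, so $P_k$ is projective.

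Put $\Theta = \theta_x \wedge \partial_t$ and $\Theta' = -\theta_y \wedge \partial_u$.
By \eqref{eq/sylvester}, the Jacobian determinant of \eqref{eq/gluing} is $-u^{-k(d-1)-2}$.
Since $x_i^{s_i} = u^{-kd}y_i^{s_i}$, we get
\begin{equation}
\label{eq/transition}
    \Theta = u^{k(d-1)+2}\,\Theta', \qquad x_i^{s_i}\Theta = u^{2-k}\,y_i^{s_i}\Theta'.
\end{equation}
By the choice of $T$, the sections $\Theta$ and $x_i^{s_i}\Theta$ are regular and have no common zero on the first chart.
The same holds for $\Theta'$ and $y_i^{s_i}\Theta'$ on the second.

\subsection{The inductive step}

\begin{proof}[Proof of Proposition~\ref{bundles/main}]
Take $k = 1$, and let $t$ play the role of $x_n$.
As $s_n = d + 1$, formula \eqref{eq/transition} shows that the sections required in dimension $n + 1$ are
\[
    \Theta = u^{d+1}\Theta', \qquad x_i^{s_i}\Theta = u\,y_i^{s_i}\Theta', \qquad t^{s_n}\Theta = \Theta'.
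\]
They are regular on $P_1$ and have no common zero on the first chart.
On the second chart their base ideal is
\begin{equation}
\label{eq/ideal}
    (\theta_y) + u \cdot \left(\theta_y,\, y_0^{s_0}\theta_y,\, \dots,\, y_{n-1}^{s_{n-1}}\theta_y\right) = (\theta_y, u).
\end{equation}
So their base scheme is the divisor of $\theta_y$ on the fibre $S = \{u = 0\} \cong T$.
It is disjoint from $\A^{n+1}$, and it is invariant because the torus acts on $\theta_y$ by a character.
Lemma~\ref{blowup/main} now produces $T^{(n+1)}$.
\end{proof}

For example, $T^{(1)} = \P^1$, where $\partial_{x_0}$ has a double zero at infinity.
Then $T^{(2)}$ is obtained from the Hirzebruch surface $\mathbb F_1$ by two blow-ups, and it is the minimal resolution of $\P(3, 2, 1)$.

\section{The hypersurfaces}
\label{section/hypersurfaces}

Throughout this section $n \geq 1$, and the bundles $P_k$ are built from $T^{(n)}$.

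\subsection{Large index}

Consider the polynomial
\[
    f = x_0^{s_0} + \dots + x_{n-1}^{s_{n-1}} + t^{2d-1} + 1.
\]
It is irreducible, since it has the form $x_0^2 + h$ with $h$ independent of $x_0$ and of odd degree in $t$.
Let $W^{(n)}$ be the closure in $P_2$ of $\{f = 0\} \subseteq \A^{n+1}$.

\begin{proposition}
\label{hypersurfaces/smooth}
The projective $n$-fold $W^{(n)}$ is smooth, and
\[
    \Omega = \operatorname{Res} \frac{dx_0 \wedge \dots \wedge dx_{n-1} \wedge dt}{f}
\]
is a regular, nowhere vanishing $n$-form on it.
\end{proposition}

\begin{proof}
For constants $a_i, b, c$, formula \eqref{eq/transition} with $k = 2$ gives
\[
    \Big(\sum_i a_i x_i^{s_i} + bt^{2d-1} + c\Big)\Theta = \Big(\sum_i a_i y_i^{s_i} + bu + cu^{2d}\Big)\Theta'.
\]
These sections are thus regular on $P_2$, and they define an anticanonical linear system with no base point on the first chart.
At a base point, then, $u = 0$ and all the $y_i^{s_i}\Theta'$ vanish, so $\Theta'$ does not.
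Near such a point, the bracket on the right is a local equation of the corresponding divisor.
Its derivative with respect to $u$ at the point is $b$.
A general member of the system is therefore smooth at the base points, and it is smooth elsewhere by Bertini's theorem.

When all the coefficients are nonzero, an element of the torus carries the section above to a multiple of $f\Theta$.
Hence the divisor of $f\Theta$ is smooth, and $W^{(n)}$ is a connected component of it.
The form $(f\Theta)^{-1} = dx_0 \wedge \dots \wedge dx_{n-1} \wedge dt/f$ has a simple pole along this divisor and no other zeros or poles.
Its residue is therefore regular and nowhere zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{intro/index}]
Let $V^{(1)}$ be an elliptic curve.
For $n \geq 1$, we must construct an $(n+1)$-fold of index
\[
    m = (s_n - 1)(2s_n - 3) = d(2d - 1).
\]
The diagonal group
\[
    G = \mu_{s_0} \times \dots \times \mu_{s_{n-1}} \times \mu_{2d-1} \subseteq (\C^\times)^{n+1}
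\]
acts on $P_2$ and fixes $f$.
So it acts on $W^{(n)}$, and $\gamma^*\Omega = \det(\gamma)\,\Omega$ for $\gamma \in G$.
The factors of $G$ have pairwise coprime orders, so $\det \colon G \to \mu_m$ is an isomorphism.

Let $E$ be an elliptic curve with a nonzero regular $1$-form $\eta$, and let a generator of $G$ act on $E$ as translation by a point of order $m$.
The diagonal action on $W^{(n)} \times E$ is free, so
\[
    V^{(n+1)} = (W^{(n)} \times E)/G
\]
is smooth and projective.
Its $r$-canonical forms are the $G$-invariant scalar multiples of the nowhere vanishing form $(\Omega \wedge \eta)^{\otimes r}$, on which $G$ acts by $\det^r$.
Hence $rK_{V^{(n+1)}} \sim 0$ exactly when $m$ divides $r$.
\end{proof}

\subsection{Large Betti numbers}

We now state the two results used to evaluate Betti numbers.
The first concerns the following quasi-smooth hypersurfaces from \cite[\S 5]{etw}, where again $m = d(2d - 1)$:
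\begin{align*}
    X_1 &= \Big\{\sum_i z_i^{s_i} + z_n^{2d-1}z_{n+1} + z_{n+1}^{2d} = 0\Big\} \subseteq \P(2d/s_0, \dots, 2d/s_{n-1}, 1, 1),\\
    X_3 &= \Big\{\sum_i z_i^{s_i} + z_n^{2d-1} + z_nz_{n+1}^{2d} = 0\Big\} \subseteq \P(m/s_0, \dots, m/s_{n-1}, d, d - 1).
\end{align*}
Both are $n$-folds with quotient singularities and trivial canonical class.
In particular, their singularities are Gorenstein and canonical.

\begin{theorem}[{Esser--Totaro--Wang \cite[Theorem 5.1]{etw}}]
\label{hypersurfaces/etw}
The sum of the orbifold Betti numbers of each of $X_1$ and $X_3$ is $2(s_0 - 1) \cdots (s_n - 1)$.
For even $n$, this is also their orbifold Euler characteristic.
For odd $n$,
\[
    -\chi_{\mathrm{orb}}(X_1) = \chi_{\mathrm{orb}}(X_3) = (s_0 - 1) \cdots (s_{n-1} - 1)(2s_n - 6).
\]
\end{theorem}

\begin{theorem}[{Yasuda \cite[Theorem 1.5]{yasuda}}]
\label{hypersurfaces/yasuda}
Let $X$ and $X'$ be complete varieties with Gorenstein quotient singularities.
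If there are proper birational morphisms $Y \to X$ and $Y \to X'$ with $K_{Y/X} = K_{Y/X'}$, then the orbifold cohomology groups of $X$ and $X'$ have the same Hodge structures.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{intro/betti}]
The chart $z_{n+1} = 1$ of $X_1$ is $\{f = 0\}$, so $X_1$ is birational to $W = W^{(n)}$.
Let $Y$ be a common resolution.
Both varieties have canonical singularities and trivial canonical class, so $K_{Y/X_1}$ and $K_{Y/W}$ are effective divisors in $|K_Y|$.
They are equal because $h^0(Y, K_Y) = h^0(W, K_W) = 1$.
Since $W$ is smooth, its orbifold cohomology is its ordinary cohomology.
Theorems~\ref{hypersurfaces/yasuda} and~\ref{hypersurfaces/etw} give the stated values.
\end{proof}

\begin{remark}
Although the proofs do not need it, we also recover crepant resolutions as in \cite{singh}.
By \eqref{eq/transition}, the sections $x_i^{s_i}\Theta$, $t^{2d}\Theta$, $\Theta$ define a morphism $P_2 \to \P^{n+1}$.
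The corresponding monomials $z_i^{s_i}$, $z_n^{2d}$, $z_{n+1}^{2d}$ define a finite morphism $\P \to \P^{n+1}$, where $\P$ is the ambient space of $X_1$.
Thus $\P$ is the normalization of $\P^{n+1}$ in the function field of $P_2$, and we obtain a birational morphism $P_2 \to \P$.
It is crepant, as both anticanonical bundles are pulled back from $\mathcal O(1)$.
It restricts to a $G$-equivariant crepant resolution $W^{(n)} \to X_1$.
\end{remark}

\subsection{Large Euler characteristic}

The remaining bundle, $P_0 = T^{(n)} \times \P^1$, gives the mirror family.

\begin{proof}[Proof of Theorem~\ref{intro/mirror}]
By \eqref{eq/transition} with $k = 0$, the sections
\[
    \Theta = u^2\Theta', \qquad t\,x_i^{s_i}\Theta = u\,y_i^{s_i}\Theta', \qquad t^2\Theta = \Theta'
\]
are regular on $P_0$.
As in \eqref{eq/ideal}, their base ideal is $(\theta_x, t)$ on the first chart and $(\theta_y, u)$ on the second.
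The base scheme misses $\A^{n+1}$, where $\Theta$ has no zero.
Lemma~\ref{blowup/main}, applied with $S = T^{(n)} \times \{0, \infty\}$, gives a toric compactification $\widehat P$ on which these sections are regular and have no common zero.

By Bertini's theorem, a general linear combination of them defines a smooth anticanonical divisor on $\widehat P$.
After rescaling $t$ and then the $x_i$, we may take this combination to be $\widehat f\,\Theta$, where
\[
    \widehat f = t\sum_i x_i^{s_i} + t^2 + 1.
\]
This polynomial is irreducible, since it has the form $tx_0^2 + h$ with $h$ independent of $x_0$ and not divisible by $t$.
The closure $\widehat W^{(n)}$ of $\{\widehat f = 0\}$ is a connected component of our smooth divisor, so its canonical bundle is trivial by adjunction.

On the ambient space of $X_3$, consider the Laurent monomials of degree zero
\[
    x_i = \frac{z_i}{(z_nz_{n+1})^{d/s_i}}, \qquad t = \frac{z_n^{d-1}}{z_{n+1}^{d}}.
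\]
They generate the group of all such monomials.
Indeed, the $x_i$ can be used to eliminate $z_0, \dots, z_{n-1}$, and a monomial of degree zero in $z_n, z_{n+1}$ is a power of $t$ because $\gcd(d, d - 1) = 1$.
So $(x, t)$ are coordinates on the dense torus.
Dividing the equation of $X_3$ by $(z_nz_{n+1})^d$ turns it into
\[
    \sum_i x_i^{s_i} + t + t^{-1} = 0.
\]
Hence $X_3$ is birational to $\widehat W^{(n)}$.
The proof of Theorem~\ref{intro/betti} now applies with $X_3$ and $\widehat W^{(n)}$ in place of $X_1$ and $W$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ccjp}
J.~B. Caicedo, F.~Castillo, M.~Juhnke, and G.~Poullot.
\emph{Sylvester simplices: Triangulations and Ehrhart-theoretic aspects}.
arXiv:2609.23710, 2026.

\bibitem{chnp}
A.~Corti, M.~Haskins, J.~Nordstr\"om, and T.~Pacini.
\emph{Asymptotically cylindrical Calabi-Yau 3-folds from weak Fano 3-folds}.
Geom. Topol. 17 (2013), 1955--2059.

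\bibitem{cls}
D.~Cox, J.~Little, and H.~Schenck.
\emph{Toric Varieties}.
Graduate Studies in Mathematics 124, Amer. Math. Soc., 2011.

\bibitem{etw}
L.~Esser, B.~Totaro, and C.~Wang.
\emph{Calabi-Yau varieties of large index}.
arXiv:2209.04597, 2022.

\bibitem{hpps}
C.~Haase, A.~Paffenholz, L.~C. Piechnik, and F.~Santos.
\emph{Existence of unimodular triangulations---positive results}.
Mem. Amer. Math. Soc. 270 (2021), no.~1321.

\bibitem{hls}
Z.~Hu, K.~Liu, and Y.~Shen.
\emph{Uniform indices and effective Iitaka fibrations}.
arXiv:2612.25064, 2026.

\bibitem{hs}
B.~Hunt and R.~Schimmrigk.
\emph{K3-fibered Calabi-Yau threefolds I, the twist map}.
arXiv:math/9904059, 1999.

\bibitem{lee}
N.-H. Lee.
\emph{$d$-semistable Calabi-Yau threefolds of type III}.
arXiv:1811.11531, 2018.

\bibitem{mo}
N.~Machida and K.~Oguiso.
\emph{On K3 surfaces admitting finite non-symplectic group actions}.
J. Math. Sci. Univ. Tokyo 5 (1998), 273--297.

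\bibitem{singh}
J.~Singh.
\emph{Smooth Calabi-Yau varieties with large index and Betti numbers}.
arXiv:2502.07031, 2025.

\bibitem{yasuda}
T.~Yasuda.
\emph{Twisted jets, motivic measures and orbifold cohomology}.
Compos. Math. 140 (2004), 396--422.

\end{thebibliography}

\end{document}
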